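# MARKET FREE LUNCH AND BICONTIGUITY: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short proof of Klein's fundamental theorem of asset pricing for large financial markets [*Ann. Appl. Probab.* **16** (2006) 2055–2077]: no asymptotic market free lunch for monotone concave utilities, in its uniform or its nonuniform form, is equivalent to the existence of a bicontiguous sequence of equivalent separating measures. Apart from basic measure theory, the proof needs only the Hahn–Banach theorem in the normed space $L^\infty$. One inequality for indicator functions yields countable additivity and the estimates for both directions of contiguity. As complements, we recover the equivalence with no asymptotic free lunch and show that sequences can replace nets in the nonuniform condition.

**1. Introduction.** For a single semimartingale market, Frittelli [4] expressed the fundamental theorem of asset pricing (FTAP) in terms of preferences. An equivalent separating measure exists exactly when no nonzero nonnegative claim is a free lunch for all agents with monotone concave utility.

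In the large financial markets of Kabanov and Kramkov [6], the single market is replaced by a sequence of markets, and absolute continuity by contiguity. One-sided contiguity properties correspond to the absence of asymptotic arbitrage of the first or second kind; see [6, 7, 11]. Klein [8] characterized the two-sided property by no asymptotic free lunch (NAFL), a condition on Mackey neighborhoods, and recast this result with Orlicz spaces in [10]. In [9] she obtained the counterpart of Frittelli's theorem, based on no asymptotic market free lunch (NAMFL). That result, Theorem 4.2 and Corollary 5.3 of [9], is the subject of this note.

The proof in [9] approximates the utility by means of a Young function and applies the duality theorem of Bellini and Frittelli [1] to each indicator claim. It then bounds the Lagrange multipliers and the Orlicz norms of the dual optimizers, and merges these optimizers by the quantitative Halmos–Savage theorem of [11]. A further argument, which passes through NAFL and a change of measure in Orlicz spaces, makes the hypothesis uniform. A derivation from [8] or [10] would also need this translation into NAFL.

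None of these steps is used here. Uniformity follows by applying the hypothesis to the net of all claims. We then separate all hedged positions at once from an upper level set of expected utility, in the norm topology, and evaluate the separating functional at $-t\mathbb 1_A$. Large $t$ and small $A$ give countable additivity and one direction of contiguity. Small $t$ and $A=\Omega$ give the lower bound needed for the other direction.

Several ingredients have earlier sources. Separation followed by a countable mixture goes back to Kreps [12] and Yan [16], and the mixture itself to Halmos and Savage [5]. Treating all claims of a given size together, and mixing over the sizes, comes from [8]. The level set is the acceptance set of a shortfall risk measure, and testing on multiples of indicators to obtain countable additivity is familiar from that theory; see [3], Chapter 4. The simplification comes from observing that this test also supplies every estimate that must be uniform along the sequence of markets.

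The note is arranged as follows. Section 2 contains the separation lemma, Section 3 the definitions for large markets and Section 4 the proof of the theorem. The last two sections are complements on which that proof does not depend. Section 5 treats NAFL, and Section 6 removes the nets from the hypothesis.

**2. Notation and separation on a small market.** Let $S$ be an $\mathbb R^d$-valued semimartingale on $(\Omega,\mathcal F,(\mathcal F_t),P)$, and write $\mathbb P$ for the set of probability measures equivalent to $P$. Let $\mathbf K$ be the convex cone of terminal values $(H\cdot S)_\infty$ of those stochastic integrals that are bounded below by a constant and converge a.s. Put

$$\mathbf C=(\mathbf K-L^0_+)\cap L^\infty .$$

This is a convex cone containing $-L^\infty_+$. The set $M$ of *separating measures* consists of the probability measures $Q\ll P$ under which every element of $\mathbf K$ is integrable with nonpositive mean. Equivalently,

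$$M=\{Q\ll P: E_Q[f]\le 0\text{ for all }f\in\mathbf C\}.\tag{2.1}$$

Indeed, every element of $\mathbf C$ is dominated by an element of $\mathbf K$. Conversely, each $k\in\mathbf K$ is bounded below, so $k\wedge m\in\mathbf C$ for $m\in\mathbb N$, and monotone convergence applies.

As in [9], $\mathbb U_2$ denotes the set of nondecreasing concave functions $u:\mathbb R\to\mathbb R$. Such functions are continuous.

We use the Hahn–Banach theorem in the following form ([13], Theorem 3.4). If $B$ and $G$ are disjoint nonempty convex subsets of a real normed space and $G$ is open, then some continuous linear functional $\ell$ satisfies $\ell(b)<\ell(g)$ for all $b\in B$ and $g\in G$.

LEMMA 2.1. *Let $R\in\mathbb P$, $\delta>0$ and $u\in\mathbb U_2$ with $u(0)=0$. Let $D$ be a nonempty convex subset of $\{w\in L^\infty:0\le w\le1\}$ such that*

$$E_R[u(f-w)]\le-\delta\qquad\text{for all }f\in\mathbf C,\ w\in D.$$

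*Then there is $Q\in M$ such that, for all $t>0$, $A\in\mathcal F$ and $w\in D$,*

$$u(-t)\,R(A)>-\delta\quad\Longrightarrow\quad t\,Q(A)\le E_Q[w]\le 1.\tag{2.2}$$

PROOF. The set $G=\{g\in L^\infty:E_R[u(g)]>-\delta\}$ is convex and contains $0$. It is open in norm, since $u$ is uniformly continuous on bounded intervals. By hypothesis it is disjoint from the convex set $\mathbf C-D$. Hence there is a continuous linear functional $\ell$ on $L^\infty$ with

$$\ell(f)-\ell(w)<\ell(g)\qquad\text{for all }f\in\mathbf C,\ w\in D,\ g\in G.\tag{2.3}$$

Take $g=0$. As $\mathbf C$ is a cone, we get $\ell(f)\le0<\ell(w)$ for all $f\in\mathbf C$ and $w\in D$. Since $-L^\infty_+\subseteq\mathbf C$, the functional is positive, and $\ell(1)\ge\ell(w)>0$. Normalize it so that $\ell(1)=1$. Then $Q(A)=\ell(\mathbb 1_A)$ is a finitely additive probability that vanishes on $P$-null sets.

If $u(-t)R(A)>-\delta$, then $-t\mathbb 1_A\in G$, and (2.3) with $f=0$ gives

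$$t\,Q(A)\le\ell(w)\le1.\tag{2.4}$$

Let $A_m\downarrow\varnothing$. For each fixed $t$, (2.4) applies to $A_m$ for all large $m$, so $\limsup_m Q(A_m)\le1/t$. Thus $Q(A_m)\to0$, and $Q$ is countably additive. The functionals $\ell$ and $E_Q$ are norm continuous and agree on simple functions, so they coincide. Now $Q\in M$ by (2.1), and (2.4) is (2.2). $\square$

**3. Large financial markets and asymptotic market free lunch.** Consider a sequence of markets as in Section 2, the $n$th being defined on $(\Omega^n,\mathcal F^n,(\mathcal F^n_t),P^n)$. Its objects carry the superscript $n$. We keep the standing assumption of [9],

$$M^n\cap\mathbb P^n\ne\varnothing\qquad\text{for all }n.\tag{3.1}$$

We write $(Q^n)\lhd(P^n)$, and speak of *contiguity*, if $P^n(A^n)\to0$ implies $Q^n(A^n)\to0$ for all sequences $A^n\in\mathcal F^n$. *Bicontiguity*, $(Q^n)\lhd\rhd(P^n)$, is contiguity in both directions.

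REMARK 3.1. Suppose that $(Q^n)\lhd(P^n)$ and $Q^n\ll P^n$ for all $n$. Then for every $\alpha>0$ there is $\eta>0$ such that $P^n(A)\le\eta$ implies $Q^n(A)<\alpha$, for all $n$ and $A\in\mathcal F^n$.

Indeed, otherwise there are sets with $P^{n_k}(A_k)\to0$ and $Q^{n_k}(A_k)\ge\alpha$. Along a subsequence, $n_k$ is constant or strictly increasing. The first case contradicts absolute continuity and the second contradicts contiguity.

The claims of size at least $\varepsilon$ form the convex set

$$D^{\varepsilon,n}=\{w\in L^\infty(P^n):0\le w\le1,\ E_{P^n}[w]\ge\varepsilon\}.$$

It is empty for $\varepsilon>1$, so we always take $0<\varepsilon\le1$. Then $1\in D^{\varepsilon,n}$. An *agent* is a pair $(u,(R^n))$ with $u\in\mathbb U_2$, $R^n\in\mathbb P^n$ and $(R^n)\lhd\rhd(P^n)$. The next two conditions are Definitions 3.2 and 4.1 of [9].

DEFINITION 3.2. NAMFL($\mathbb U_2$) holds if, given $\varepsilon$ and a net $(w^\gamma)_{\gamma\in\Gamma}$ with $w^\gamma\in D^{\varepsilon,n_\gamma}$, there is an agent such that every sequence $w^k\in D^{\varepsilon,n_k}$ taken from the net satisfies

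$$\limsup_{k\to\infty}\ \sup_{f\in\mathbf C^{n_k}}E_{R^{n_k}}[u(f-w^k)]<u(0).\tag{3.2}$$

DEFINITION 3.3. The uniform condition NAMFL$^*$($\mathbb U_2$) holds if, given $\varepsilon$, there are an agent and $\delta>0$ such that every sequence $w^n\in D^{\varepsilon,n}$ satisfies

$$\limsup_{n\to\infty}\ \sup_{f\in\mathbf C^{n}}E_{R^{n}}[u(f-w^n)]<u(0)-\delta .$$

**4. The FTAP based on no asymptotic market free lunch.**

THEOREM 4.1 ([9], Theorem 4.2 and Corollary 5.3). *The following are equivalent:*

(i) *NAMFL($\mathbb U_2$);*

(ii) *NAMFL$^*$($\mathbb U_2$);*

(iii) *there are $Q^n\in M^n\cap\mathbb P^n$ with $(Q^n)\lhd\rhd(P^n)$.*

PROOF. Assume (iii) and fix $\varepsilon$. Every $w\in D^{\varepsilon,n}$ satisfies $P^n(w\ge\varepsilon/2)\ge\varepsilon/2$. Remark 3.1, with the two sequences interchanged, gives $Q^n(w\ge\varepsilon/2)>\eta$ for some $\eta>0$ independent of $n$ and $w$. Hence

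$$E_{Q^n}[w]\ge\beta:=\varepsilon\eta/2\qquad\text{for all }n\text{ and }w\in D^{\varepsilon,n}.\tag{4.1}$$

For the agent with $u(x)=x$ and $R^n=Q^n$, all expected utilities in Definitions 3.2 and 3.3 are therefore at most $-\beta$. This proves (i), and (ii) with $\delta=\beta/2$.

Now assume (i) or (ii).

CLAIM 1. *For every $\varepsilon$ there are an agent with $u(0)=0$, a number $\delta>0$ and $N\in\mathbb N$ such that*

$$E_{R^n}[u(f-w)]\le-\delta\qquad\text{for all }n\ge N,\ f\in\mathbf C^n,\ w\in D^{\varepsilon,n}.$$

Under (i), take the agent associated with the net of all claims. This net is indexed by the pairs $(n,w)$ with $w\in D^{\varepsilon,n}$, directed by letting $(n,w)$ precede $(m,w')$ when $n<m$, and its value at $(n,w)$ is $w$. Under (ii), take the agent associated with $\varepsilon$. In either case (3.2) holds whenever $n_1<n_2<\cdots$ and $w^k\in D^{\varepsilon,n_k}$; under (ii), put the claim $1$ in the omitted markets.

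Subtract a constant from $u$ so that $u(0)=0$. If no $\delta$ and $N$ worked, we could choose $n_1<n_2<\cdots$, $f^k\in\mathbf C^{n_k}$ and $w^k\in D^{\varepsilon,n_k}$ with $E_{R^{n_k}}[u(f^k-w^k)]>-1/k$. This contradicts (3.2).

CLAIM 2. *For every $\varepsilon$ there are $Q^{\varepsilon,n}\in M^n$ and $r>0$ such that*

(a) $(Q^{\varepsilon,n})\lhd(P^n)$;

(b) *for all large $n$, $E_{Q^{\varepsilon,n}}[w]\ge r$ for every $w\in D^{\varepsilon,n}$.*

For $n\ge N$, Claim 1 allows us to apply Lemma 2.1 with $R=R^n$ and $D=D^{\varepsilon,n}$. Call the resulting measure $Q^{\varepsilon,n}$. For $n<N$, take any element of $M^n$.

If $P^n(A^n)\to0$, then $R^n(A^n)\to0$. So for each $t>0$, (2.2) gives $Q^{\varepsilon,n}(A^n)\le1/t$ for all large $n$. This is (a). For (b), choose $r>0$ with $u(-r)>-\delta$ and use (2.2) with $t=r$ and $A=\Omega^n$.

CLAIM 3. *The conclusion of Claim 2 implies* (iii).

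Changing one term of a sequence affects neither (a) nor (b). By (3.1) we may thus assume that $Q^{1/n,n}\in M^n\cap\mathbb P^n$ for each $n$. Then

$$Q^n=\sum_{j=1}^\infty2^{-j}Q^{1/j,n}$$

is equivalent to $P^n$, and it belongs to $M^n$ by (2.1).

If $P^n(A^n)\to0$, then $Q^n(A^n)\to0$ by (a) and dominated convergence for the series. Conversely, let $Q^n(A^n)\to0$. Then $Q^{1/j,n}(A^n)\to0$ for each $j$. By (b), $\mathbb 1_{A^n}\notin D^{1/j,n}$ for all large $n$, which means that $P^n(A^n)<1/j$. Hence $P^n(A^n)\to0$. $\square$

**5. The relation to no asymptotic free lunch.** In [9], the equivalence with NAFL is a step toward Theorem 4.1. Here it is a consequence. Call $F:[0,\infty)\to[0,\infty)$ a *Young function* if it is continuously differentiable, $F(0)=F'(0)=0$ and $F'$ increases strictly to infinity. Put

$$V^{F,n}=\{g\in L^\infty(P^n):|E_{P^n}[gh]|\le1\text{ whenever }E_{P^n}[F(|h|)]\le1\}.$$

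DEFINITION 5.1. NAFL holds if every $\varepsilon$ admits a Young function $F$ for which $\mathbf C^n$ and $D^{\varepsilon,n}+V^{F,n}$ are disjoint for all $n$.

COROLLARY 5.2 ([8, 9, 10]). *NAFL is equivalent to the conditions of Theorem 4.1.*

PROOF. Assume NAFL; for this direction we follow [9]. Given $\varepsilon$ and its $F$, put $u(x)=\inf_{y\ge0}(F(y)+2xy)$. Then $u\in\mathbb U_2$ and $u=0$ on $[0,\infty)$. Let $f\in\mathbf C^n$, $w\in D^{\varepsilon,n}$ and $g=(f-w)^-$. For every random variable $h$,

$$2g|h|\le F(|h|)-u(f-w).$$

If $E_{P^n}[u(f-w)]\ge-1$, it follows that $-g\in V^{F,n}$. This is impossible, because $w-g=f\wedge w\in\mathbf C^n$. So (ii) holds with $R^n=P^n$ and $\delta=1/2$.

Assume (iii), take $\beta$ from (4.1) and put $h^n=(2/\beta)\,dQ^n/dP^n$. By Markov's inequality and Remark 3.1,

$$\sup_nE_{P^n}[(h^n-a)^+]\le\frac2\beta\sup_nQ^n(h^n>a)\to0\qquad\text{as }a\to\infty.$$

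Choose $0=a_0<a_1<\cdots\uparrow\infty$ with $\sup_nE_{P^n}[(h^n-a_k)^+]\le2^{-k}$ for $k\ge1$. Let $\varphi(x)=\sqrt{1+x^2}-1$, so that $\varphi(x)\le x$ for $x\ge0$. Then

$$F(x)=\frac1{1+2/\beta}\sum_{k\ge0}\varphi\big((x-a_k)^+\big)$$

is a Young function, and $E_{P^n}[F(h^n)]\le1$ for all $n$. Hence $|E_{Q^n}[g]|\le\beta/2$ for $g\in V^{F,n}$. By (4.1), $E_{Q^n}$ is strictly positive on $D^{\varepsilon,n}+V^{F,n}$, whereas it is nonpositive on $\mathbf C^n$. $\square$

**6. Sequences can replace nets.** Claim 1 applies the hypothesis to a very large net. We now show that the theorem remains true when the agent may depend on an individual sequence of claims.

The additional tool is the following case of Sion's minimax theorem [14]. If $D\subseteq L^\infty$ and $Y\subseteq L^1$ are nonempty and convex, and $D$ is weak-star compact, then

$$\inf_{w\in D}\sup_{Z\in Y}E[Zw]=\sup_{Z\in Y}\inf_{w\in D}E[Zw].$$

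We use it as in the proof of the quantitative Halmos–Savage theorem in [2]; compare [11]. The diagonal argument over finite strings is modeled on the strong Pytkeev property of Tsaban and Zdomskyy [15].

THEOREM 6.1. *The conditions of Theorem 4.1 hold if and only if, for every $\varepsilon$ and every sequence $w^n\in D^{\varepsilon,n}$, some agent satisfies*

$$\limsup_{n\to\infty}\ \sup_{f\in\mathbf C^n}E_{R^n}[u(f-w^n)]<u(0).\tag{6.1}$$

PROOF. Clearly (ii) implies this condition. For the converse, fix $\varepsilon$. By Claim 3, it suffices to construct measures with properties (a) and (b) of Claim 2.

For a finite string $s=(m_0,\dots,m_k)$ of positive integers, let $M^n_s$ be the convex set of all $Q\in M^n$ such that

$$P^n(A)\le1/m_j\ \Longrightarrow\ Q(A)\le1/j\qquad\text{for all }A\in\mathcal F^n,\ 1\le j\le k.$$

Say that $w\in D^{\varepsilon,n}$ *defeats* $s$ if $E_Q[w]<1/m_0$ for all $Q\in M^n_s$. Call $s$ *bad* if such a claim exists in infinitely many markets.

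There is a single sequence $w^n\in D^{\varepsilon,n}$ that defeats each bad string infinitely often. Indeed, there are only countably many strings. List the bad ones, if any, so that each occurs infinitely often. Choose defeating claims for the successive entries in markets with strictly increasing indices, and put $w^n=1$ in all other markets.

Apply (6.1) to this sequence and normalize $u(0)=0$. The proof of Claim 2, with $\{w^n\}$ in place of $D^{\varepsilon,n}$, gives $\tilde Q^n\in M^n$ and $m_0\in\mathbb N$ such that $(\tilde Q^n)\lhd(P^n)$ and $E_{\tilde Q^n}[w^n]\ge1/m_0$ for all large $n$. By Remark 3.1 there are $m_1,m_2,\dots$ such that, with $s_k=(m_0,\dots,m_k)$, we have $\tilde Q^n\in M^n_{s_k}$ for all $n$ and $k$. So $(w^n)$ defeats $s_k$ only finitely often, and therefore no $s_k$ is bad.

Consequently there are $N_1<N_2<\cdots$ such that

$$\inf_{w\in D^{\varepsilon,n}}\ \sup_{Q\in M^n_{s_k}}E_Q[w]\ge\frac1{m_0}\qquad\text{for }n\ge N_k .$$

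The set $D^{\varepsilon,n}$ is bounded and weak-star closed, hence weak-star compact. For $N_k\le n<N_{k+1}$, the minimax theorem thus gives $Q^{\varepsilon,n}\in M^n_{s_k}$ with $E_{Q^{\varepsilon,n}}[w]\ge1/(2m_0)$ for all $w\in D^{\varepsilon,n}$. For $n<N_1$, take any element of $M^n$. Then (b) holds. Moreover, for every $j$ and all $n\ge N_j$, the inequality $P^n(A)\le1/m_j$ implies $Q^{\varepsilon,n}(A)\le1/j$. This gives (a). $\square$
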